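\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}

\title{Gaudin Hypothesis for the Eigenvectors\\ of the $\mathbb{Z}_n$ Belavin Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Res}{\mathop{\mathrm{Res}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde\Gamma}
\newcommand{\tM}{\widetilde M}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
Belavin's elliptic spin chain with $n$ states per site, which is the $XYZ$ chain for $n=2$, is studied by the nested Bethe ansatz. Its eigenvectors are Fourier sums of Bethe vectors over heights. Their norms are computed, with all terms between different heights included, for every $n$ and for rational or irrational real anisotropy. The norm is the Gaudin Jacobian times an explicit factor. In the sector of zero weight this factor contains one period integral for each level of nesting. The sectors of nonzero weight that exist at rational anisotropy are treated as well.
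\end{abstract}

\section{Introduction}

The subject of this paper is Belavin's $\Z_n$-symmetric spin chain \cite{Bel} on a ring of $L$ sites. Its Hamiltonian acts on $(\C^n)^{\otimes L}$ and reads
\begin{equation}\label{ham}
H=\sum_{k=1}^L \check R'_{k,k+1}(0).
\end{equation}
The matrix $\check R(u)$, given in (\ref{Rdef}), depends on an elliptic modulus $\tau$ and an anisotropy $\eta$. For $n=2$ one obtains the $XYZ$ spin chain.

Baxter constructed eigenvectors of the $XYZ$ chain by passing to a model of heights \cite{B}, and Takhtajan and Faddeev gave the construction an algebraic form \cite{TF} (see also \cite{FV}). The passage to heights was extended to all $n$ in \cite{JMO}, and the Bethe ansatz in \cite{HYZ,HSY}. In these works a Bethe vector depends on a height, and an eigenvector is a Fourier sum of Bethe vectors.

Gaudin's hypothesis says that the norm of an eigenvector is proportional to the Jacobian of the Bethe equations \cite{GMW}. For rational and trigonometric models it was proved by Korepin \cite{K}, and in higher rank in \cite{R,TV,HLPRS}. For the $XYZ$ chain, Fujii and Wadati expressed by a Jacobian the sum of the scalar products at \emph{equal} heights \cite{FW}. They left open the norm of the eigenvector, which also contains products at \emph{different} heights. Scalar products of the height model with $n=2$ were later found in \cite{LT}. For the $XYZ$ chain with rational $\eta$ and $L/2$ roots, Slavnov, Zabrodin and Zotov obtained scalar products and norms up to an undetermined function of the roots \cite{SZZ} (see also \cite{KS}). Qian has recently determined that function \cite{Q}, in a work that also uses a projection onto height paths. All these elliptic results concern $n=2$ and rational $\eta$.

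Our purpose is to compute the norm of the eigenvector itself for arbitrary $n$ and arbitrary real $\eta\notin\Z$. The main step is to show that the overlaps of an eigenvector with height paths reproduce the Bethe wave function, multiplied by an explicit scalar $\kappa$. This disposes of all products at different heights at once. We allow arbitrary inhomogeneities, independent gauge parameters in the two vectors, and nonzero weights, so that the problem posed in \cite{FW} is a special case. We assume neither simplicity of the spectrum nor nonvanishing of the Jacobian.

Section~\ref{nba} sets up the nested Bethe ansatz. Section~\ref{gh} proves the norm formula (\ref{main}). Section~\ref{con} contains remarks on its scope.

\section{Nested Bethe Ansatz}\label{nba}

The objects of this section are known up to normalization. We derive the properties that we use, so that all normalizations can be checked.

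\subsection{Description of the model}

Let $\mathrm{Im}\,\tau>0$ and $\eta\in\mathbb{R}\setminus\Z$. We write $[u]=\theta_1(u|\tau)$ for the odd theta function, with
\[
[u+1]=-[u],\qquad [u+\tau]=-\rme^{-\pi\rmi\tau-2\pi\rmi u}[u],
\]
and $\theta'$ for its derivative at $0$. A theta function \emph{of order $k$ and sum $s$} is an entire function with the same multipliers as $[u]^{k-1}[u-s]$. Unless it vanishes identically, it has $k$ zeros modulo $\Z+\tau\Z$, and they add up to $s$. Put
\begin{equation}
r(u)=\frac{[u]}{[u+\eta]},\qquad
b(u,l)=\frac{[u][l+\eta]}{[u+\eta][l]},\qquad
c(u,l)=\frac{[\eta][l-u]}{[u+\eta][l]}.
\end{equation}
Let $\phi(x)\in\C^n$ have the components $\sum_{k\in\Z+1/2-p/n}\rme^{\pi\rmi n\tau k^2+2\pi\rmi nk(x+1/2)}$, $p=1,\dots,n$. They form a basis of the theta functions of order $n$ and sum $0$. Define $\check R(u)$ by
\begin{align}\label{Rdef}
\check R(u)\,\phi(x-\tfrac un)\otimes\phi(x'-\tfrac\eta n)
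&=c(u,x-x')\,\phi(x)\otimes\phi(x'-\tfrac{u+\eta}n)\nonumber\\
&\quad+b(u,x-x')\,\phi(x')\otimes\phi(x-\tfrac{u+\eta}n).
\end{align}
On the right the poles at $x=x'$ cancel, and the multipliers in $x$ and $x'$ agree with those on the left. Hence (\ref{Rdef}) defines a matrix independent of $x,x'$. This is the presentation of Belavin's matrix due to \cite{SU,FP}. The transfer matrix with inhomogeneities $z_1,\dots,z_L\in\C$ is
\begin{equation}
t(u)=\mathrm{tr}_0\,R_{10}(z_1-u)\cdots R_{L0}(z_L-u),
\end{equation}
where $R$ is $\check R$ followed by the flip of the two factors. If all $z_k=0$, then $H=-t(0)^{-1}t'(0)$.

\subsection{Gauge transformations}

A \emph{height} is a vector $\lambda\in\C^n$. We write $\lambda_{ij}=\lambda_i-\lambda_j$ and $|\lambda|=\sum_i\lambda_i$, and denote the standard basis by $\eps_1,\dots,\eps_n$. A height is \emph{regular} if $\mathrm{Im}\,\lambda_{ij}\notin\Z\,\mathrm{Im}\,\tau$ for all $i\ne j$. For regular $\lambda$ and $[z]\neq0$ the vectors
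\[
\phi_i(z;\lambda)=\phi\bigl(\lambda_i-\tfrac{z+|\lambda|}{n}\bigr)\qquad(i=1,\dots,n)
\]
form a basis, because their arguments are distinct and add up to $-z$. Let $\bar\phi_i(z;\lambda)$ be the dual basis. Formula (\ref{Rdef}) gives the vertex--face relation of \cite{JMO},
\begin{equation}\label{vf}
\check R(z-z')\,\phi_i(z;\lambda)\otimes\phi_j(z';\lambda+\eta\eps_i)
=\sum_{k,l}R^{kl}_{ij}(z-z';\lambda)\,\phi_k(z';\lambda)\otimes\phi_l(z;\lambda+\eta\eps_k).
\end{equation}
The nonzero weights are $R^{ii}_{ii}=1$ and, for $i\ne j$, $R^{ij}_{ij}(u;\lambda)=c(u,\lambda_{ij})$ and $R^{ji}_{ij}(u;\lambda)=b(u,\lambda_{ij})$.

Lagrange interpolation for theta functions relates the bases at two different heights:
\begin{equation}\label{K}
K_{ij}(z;\mu,\lambda):=\bar\phi_i(z;\mu)\,\phi_j(z+|\mu|-|\lambda|;\lambda)
=\frac{[z+\mu_i-\lambda_j]}{[z]}\prod_{k\ne i}\frac{[\mu_k-\lambda_j]}{[\mu_{ki}]}.
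\end{equation}
This is the kernel of the factorized $L$-operator, see \cite{H}.

A word $I=(i_1,\dots,i_L)$ and a height $\lambda$ determine a path $\lambda^k=\lambda+\eta(\eps_{i_1}+\dots+\eps_{i_k})$. For a gauge parameter $y\in\C$ we set
\begin{equation}
|I;\lambda,y\rangle=\bigotimes_{k=1}^L\phi_{i_k}(z_k-y;\lambda^{k-1}),\qquad
\langle I;\lambda,y|=\bigotimes_{k=1}^L\bar\phi_{i_k}(z_k-y;\lambda^{k-1}).
\end{equation}
Fix integers $0\le m_1\le\dots\le m_n$ with sum $L$, and suppose that
\begin{equation}\label{closed}
\eta(m_a-L/n)\quad(a=1,\dots,n)\quad\text{are integers of the same parity.}
\end{equation}
In the sector of zero weight, $m_a=L/n$, this holds for every $\eta$. The setting of \cite{FW} is $n=2$, $m=(N,L-N)$ and $\eta=2/M$, where $M$ divides $L$ and $2N$; it satisfies (\ref{closed}). From now on the words $I,J$ contain the letter $a$ exactly $m_a$ times. By (\ref{closed}) their paths close, in the sense that
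\begin{equation}\label{per}
\eta(m_a-m_b)\in2\Z,\qquad \phi_i(z;\lambda+\eta m)=\phi_i(z;\lambda).
\end{equation}

\subsection{Bethe vectors}

For $1\le a<n$ let $T_a$ be a set of $m_1+\dots+m_a$ labelled complex numbers, the \emph{roots of level $a$}. Let $T$ be their disjoint union, $T_0=\emptyset$, $T_n=\{z_1,\dots,z_L\}$, and
\[
Q_a(u)=\prod_{x\in T_a}[u-x].
\]
The roots are always assumed \emph{admissible}: modulo $\Z+\tau\Z$, we have $x-x'\ne0,\pm\eta$ for distinct $x,x'\in T_a$, and $x-x'\ne0,-\eta$ for $x\in T_a$, $x'\in T_{a+1}$ ($1\le a<n$). The $z_k$ may coincide. Define
\begin{equation}
\zeta(x,x')=\begin{cases}1/r(x'-x)&x,x'\in T_a,\ a<n,\\ r(x'-x)&x\in T_{a+1},\ x'\in T_a,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
Let $\bar\zeta(x,x')=\zeta(x',x)$ for equal levels, and $\bar\zeta(x,x')=1/\zeta(x,x')$ for different levels. A set in place of an argument means the product over its elements.

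We write the wave functions as matrix products, in the manner of \cite{AL}. Take symbols $e_A,\bar e_A$ ($A\subset T$), with $e_\emptyset=\bar e_\emptyset=1$ and
\[
e_Ae_B=\zeta(A,B)\,e_{A\cup B},\qquad \bar e_A\bar e_B=\bar\zeta(A,B)\,\bar e_{A\cup B}
\]
for disjoint $A,B$. These products are zero if $A\cap B\neq\emptyset$. The $e$'s commute with the $\bar e$'s. Both commute with the coefficients, which are difference operators in $\lambda$. The shifts are $\Gamma^\nu h(\lambda)=h(\lambda+\eta\nu)\Gamma^\nu$ and $\Gamma_i=\Gamma^{\eps_i}$. Set $w^a_a(z)=\bar w^a_a(z)=\Gamma_a$, and for $i<a\le n$
\begin{align}
w^a_i(z)&=\sum_{x\in T_{a-1}}g(x-z,\lambda_{ia})\,w^{a-1}_i(x)\,e_x,&
g(p,l)&=\frac{[\eta][l-p]}{[l][l+\eta][p+\eta]},\label{w}\\
\bar w^a_i(z)&=\sum_{x\in T_{a-1}}\bar g(x-z,\lambda_{ia})\,\bar w^{a-1}_i(x)\,\bar e_x,&
\bar g(p,l)&=\frac{[l+p+\eta]}{[p]}.
\end{align}
At rank $a$, let $\sigma_z$ be the endomorphism that multiplies $e_x$ by $r(x-z)$ and $\bar e_x$ by $1/r(x-z)$ for $x\in T_{a-1}$, and fixes everything else. The \emph{ordered product} is
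\[
A_1(z_1)\circ A_2(z_2)\circ A_3(z_3)\circ\cdots
=A_1(z_1)\,\sigma_{z_1}\bigl(A_2(z_2)\bigr)\,\sigma_{z_1}\sigma_{z_2}\bigl(A_3(z_3)\bigr)\cdots.
\]
If $x\in T_a$ and $Y$ contains only $e$'s of levels below $a$, then $e_xY=\sigma_x(Y)e_x$. The same holds with bars. Thus the roots of level $a$ act as the sites of a chain of rank $a$.

The wave functions are defined by
\begin{equation}
w^n_{i_1}(z_1)\circ\dots\circ w^n_{i_L}(z_L)=W_I(\lambda)\,\Gamma^m e_T,
\end{equation}
and $\bar W_I(\lambda)$ by the same formula with bars. Explicitly,
\begin{equation}\label{Wexp}
W_I(\lambda)=\sum\ \prod_{k=1}^L\prod_{a=i_k}^{n-1}g\bigl(x_{k,a}-x_{k,a+1},\lambda^{k-1}_{i_k,a+1}\bigr)\prod_{k<k'}\zeta(C_k,C_{k'}).
\end{equation}
The sum runs over the partitions of $T\cup T_n$ into sets $C_k=\{x_{k,i_k},\dots,x_{k,n}\}$ with $x_{k,a}\in T_a$ and $x_{k,n}=z_k$. These are a version of the elliptic weight functions of \cite{Ko,RTV}.

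Barred and unbarred functions are related by reversing the chain. Put
\[
\gamma_i(\lambda)=\prod_{a>i}\frac{-[\lambda_{ia}][\lambda_{ia}+\eta]}{[\eta]},\qquad
\gamma_I(\lambda)=\prod_{k=1}^L\gamma_{i_k}(\lambda^{k-1}).
\]
Since $r(p)\bar g(p,l)=-[l][l+\eta]\,g(p,-l-\eta)/[\eta]$, formula (\ref{Wexp}) gives, term by term,
\begin{equation}\label{revW}
\bar W_I(\lambda)\prod_{a=1}^{n-1}\zeta(T_{a+1},T_a)=\gamma_I(\lambda)\,W^{\rm rev}_I(-\lambda^L).
\end{equation}
Here ``rev'' reverses the order of both the letters and the $z_k$. The face weights obey
\begin{equation}\label{revR}
R^{kl}_{ij}(u;\lambda)\,\gamma_k(\lambda)\gamma_l(\lambda+\eta\eps_k)
=R^{ji}_{lk}(u;-\lambda-\eta\eps_i-\eta\eps_j)\,\gamma_i(\lambda)\gamma_j(\lambda+\eta\eps_i).
\end{equation}
The only nontrivial case follows from $b(u,l)/b(u,-l)=[l+\eta]/[l-\eta]$.

\begin{lemma}\label{exch}
At every rank $a$,
\begin{align}
w_i(z')\circ w_j(z)&=\sum_{k,l}R^{ij}_{kl}(z-z';\lambda)\,w_k(z)\circ w_l(z'),\label{ex1}\\
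\bar w_i(z)\circ\bar w_j(z')&=\sum_{k,l}R^{kl}_{ij}(z-z';\lambda)\,\bar w_k(z')\circ\bar w_l(z).\label{ex2}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{revW}) for two sites and (\ref{revR}), the second relation follows from the first. We prove the first by induction on $a$. It is trivial for $i=j=a$. For the pairs $(i,a)$ and $(a,i)$ with $i<a$, put $p=x-z$, $u=z-z'$ and $l=\lambda_{ia}$. The coefficient of $w_i^{a-1}(x)e_x$ gives, respectively,
\begin{align*}
[l][l-p-u][u+\eta][p+\eta]&=[\eta][p+u+\eta][l-u][l-p]+[u][p][l+\eta][l-p-u-\eta],\\
[l][l-p-\eta][p+u][u+\eta]&=[\eta][p][l+u][l-p-u-\eta]+[u][p+u+\eta][l-p][l-\eta].
\end{align*}
Each is an identity between theta functions of order two in $l$ with a common sum. The first holds at $l=0,u$ and the second at $l=0,\eta$, so both hold identically.

Now let $i,j<a$, $l=\lambda_{ia}$ and $l'=(\lambda+\eta\eps_i)_{ja}$. Up to a factor symmetric in $z,z'$ and in $i,j$, the coefficient of $e_{\{x,x'\}}$ ($x,x'\in T_{a-1}$) in $w_i(z)\circ w_j(z')$ is
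\begin{align*}
U_{ij}(z,z')={}&[l+z-x][x'-z][l'+z'-x'][x-z'+\eta]\,\zeta(x,x')\,w^{a-1}_i(x)\circ w^{a-1}_j(x')\\
&+(x\leftrightarrow x').
\end{align*}
Let $\Delta(z,z')$ be the difference of the two sides of (\ref{ex1}), written in terms of $U$ and multiplied by $[z-z'+\eta]$. It has order three in each variable. Its sum is $z+\eta+x+x'-l$ in $z'$ and $z'+x+x'-l'$ in $z$. Clearly $\Delta(z,z)=0$ and $\Delta(x,x+\eta)=0$. Also $\Delta(x,x')=0$ by induction, because $[x'-x][x-x'+\eta]\zeta(x,x')$ is symmetric in $x,x'$. For generic $\lambda$ these three zeros of $\Delta(x,\cdot)$ have the wrong sum, so $\Delta(x,\cdot)=0$. Likewise $\Delta(x',\cdot)=0$. Then $\Delta(\cdot,z')$ vanishes at $x,x',z'$, again with the wrong sum, and so $\Delta=0$.
\end{proof}

The Bethe vectors are
\begin{equation}
|\Psi(\lambda,y)\rangle=\sum_IW_I(\lambda)|I;\lambda,y\rangle,\qquad
\langle\Psi(\lambda,y)|=\sum_I\bar W_I(\lambda)\langle I;\lambda,y|.
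\end{equation}
Fix numbers $\omega_1,\dots,\omega_n$ of modulus one with product $1$. Write $\omega^\nu=\prod_a\omega_a^{\nu_a}$ and $q_a=\omega_{a+1}/\omega_a$. The symbol $\E$ denotes the mean over a lattice, that is, the limit of the averages over growing boxes. It exists for $\omega^\nu h(\eta\nu)$ whenever $h$ is continuous and periodic, as one sees by approximating $h$ uniformly with trigonometric polynomials. The same argument shows that it is translation invariant and can be computed one variable at a time. For regular $\lambda$ put
\begin{equation}\label{Phi}
|\Phi(\lambda,y)\rangle=\E_{\nu\in\Z^n}\omega^\nu|\Psi(\lambda+\eta\nu,y)\rangle,\qquad
\langle\Phi(\lambda,y)|=\E_{\nu\in\Z^n}\omega^{-\nu}\langle\Psi(\lambda+\eta\nu,y)|.
\end{equation}
For rational $\eta$, and $\omega^\nu$ with the periods of the Bethe vector, these are the usual finite Fourier sums divided by the number of terms. Hereafter the roots satisfy the \emph{Bethe equations}
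\begin{equation}\label{bae}
\beta_x:=-\frac{Q_{a+1}(x)\,Q_a(x+\eta)\,Q_{a-1}(x-\eta)}{Q_{a+1}(x+\eta)\,Q_a(x-\eta)\,Q_{a-1}(x)}=q_a\qquad(x\in T_a,\ 1\le a<n).
\end{equation}
Note that $\beta_x=\prod_{x'\ne x}\zeta(x',x)/\zeta(x,x')$, where $x'$ runs over $T\cup T_n$. Lemma~\ref{eigen} confirms that the vectors (\ref{Phi}) then satisfy the eigenvalue equation.

\section{Gaudin Hypothesis}\label{gh}

We compute $\langle\Phi(\mu,y)|\Phi(\lambda,y')\rangle$ in two stages. The double mean over heights is first reduced to a single one, which is then evaluated. We use the notation $\alpha_a=\eps_a-\eps_{a+1}$ and $\alpha(A)=\sum_a|A\cap T_a|\,\alpha_a$ for $A\subset T$. In particular $m=L\eps_n+\alpha(T)$.

Both stages rely on one conjugation lemma. At rank $a$ and for $B\subset T_{a-1}$, let $Y_B$ be the part of an element $Y$ whose unbarred symbols of level $a-1$ are exactly those of $B$.

\begin{lemma}\label{conj}
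Suppose that $A(z)\circ A(z')$ is symmetric in $z,z'$, and that ordered products of $A$ are regular when their arguments lie in $T_{a-1}$. Suppose also that $A(z)_\emptyset$ contains no symbols $e,\bar e$ and is invertible for $z\in T_{a-1}$. Then there is an invertible $G$ with
\begin{equation}
A(z)\,\sigma_z(G)=G\,A(z)_\emptyset .
\end{equation}
For $B=\{x_1,\dots,x_k\}$, taken in any order,
\begin{equation}\label{GB}
G_B=\bigl(A(x_1)\circ\dots\circ A(x_k)\bigr)_B\,\bigl(A(x_1)_\emptyset\cdots A(x_k)_\emptyset\bigr)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi$ be the ordered product of the $A(x)$ over all $x\in T_{a-1}$, and let $G=\Pi\,\Pi_\emptyset^{-1}$. Then $G-1$ is nilpotent. By symmetry the operators $A(z)_\emptyset$ commute with each other. Since $\sigma_x(e_x)=0$, no factor to the right of $A(x)$ can contribute $e_x$. Moving $A(z)$ to the right end therefore gives $A(z)\sigma_z(\Pi)=\Pi A(z)_\emptyset$, which is the first claim. Placing the elements of $B$ first gives (\ref{GB}).
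\end{proof}

\subsection{Different heights}

Let $\delta=\lambda-\mu$ and $y_a=y+\sum_{b>a}(\delta_b-\eta)$ for $0\le a\le n$. By (\ref{K}),
\begin{equation}\label{F}
F_I(\mu,\lambda):=\langle I;\mu,y|\Psi(\lambda,y+|\delta|)\rangle
=\sum_JW_J(\lambda)\prod_{k=1}^LK_{i_kj_k}(z_k-y;\mu^{k-1},\lambda^{k-1}),
\end{equation}
where $\mu^k$ follows $I$ and $\lambda^k$ follows $J$. Let $\tG$ denote the shifts of $\mu$, and put
\begin{equation}
M_i(z)=\sum_{j=1}^nK_{ij}(z-y;\mu,\lambda)\,\tG_i\,w^n_j(z).
\end{equation}
Then $F_I$ is the coefficient of $\tG^m\Gamma^me_T$ in $M_{i_1}(z_1)\circ\dots\circ M_{i_L}(z_L)$.

The $M_i$ satisfy (\ref{ex1}) with $R(\,\cdot\,;\mu)$ in place of $R(\,\cdot\,;\lambda)$. Indeed, by (\ref{vf}), relation (\ref{ex1}) says that $\check R(z-z')$ interchanges $z$ and $z'$ in the two-site vector with coordinates $w_j(z)\circ w_{j'}(z')$ in the path basis at $\lambda$. Up to the shift $\tG_i\tG_{i'}$, the products $M_i(z)\circ M_{i'}(z')$ are the coordinates of the same vector in the path basis at $\mu$.

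We call the parameters \emph{generic} if the imaginary parts of $\mu_{ij}$, $\lambda_{ij}$, $\mu_i-\lambda_j$ ($i\ne j$) and $x-y_a$ ($x\in T\cup T_n$) lie outside $\Z\,\mathrm{Im}\,\tau$. Every denominator below that involves the heights or $y$ is the bracket of a real shift of one of these quantities. For generic parameters, therefore, all the means below exist.

Apply Lemma~\ref{conj} to $A=M_n$ and set $\tM_i(z)=G^{-1}M_i(z)\sigma_z(G)$. Write
\[
\ell(z)=\frac{[z-y-\delta_n]}{[z-y]},\qquad \psi(l)=\frac{[l-\delta_n]}{[l]}.
\]

\begin{lemma}\label{tri}
We have $\tM_n(z)=\ell(z)\prod_{k<n}\psi(\mu_{kn})\,\tG_n\Gamma_n$. For $i<n$ we have $\tM_i(z)_B=0$ if $|B|\ge2$, and
\begin{equation}\label{diag}
\tM_i(z)_{\{x\}}=\frac{\ell(z)}{\ell(x)\,\psi(\mu_{in}+\eta)}\,g(x-z,\mu_{in})\,M'_i(x)\,e_x .
\end{equation}
Here $M'_i$ is the element $M_i$ of rank $n-1$ with $y_{n-1}$ in place of $y$.
\end{lemma}

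\begin{proof}
The first formula is $\tM_n=(M_n)_\emptyset$. The element $G$ contains no shift of $\mu$, so the $\tM_i$ obey the same exchange relations as the $M_i$. Two of them are
\begin{align*}
\tM_n(x')\circ\tM_i(x)&=c(x-x',\mu_{ni})\,\tM_n(x)\circ\tM_i(x')+b(x-x',\mu_{in})\,\tM_i(x)\circ\tM_n(x'),\\
\tM_i(z)\circ\tM_n(x)&=c(x-z,\mu_{in})\,\tM_i(x)\circ\tM_n(z)+b(x-z,\mu_{ni})\,\tM_n(x)\circ\tM_i(z).
\end{align*}
A product beginning with $\tM_n(x)$ does not contain $e_x$. If $B$ contains distinct $x,x'$, the first relation therefore gives $\tM_i(x)_B=0$. For any $B\ni x$ the second gives
\begin{equation}\label{zx}
\tM_i(z)_B=c(x-z,\mu_{in})\,\tM_i(x)_B\,\ell(z)/\ell(x).
\end{equation}
This proves the vanishing. It remains to compute
\[
\tM_i(x)_{\{x\}}=M_i(x)_{\{x\}}-M_n(x)_{\{x\}}M_n(x)_\emptyset^{-1}M_i(x)_\emptyset .
\]
Write $K_{ij}(x-y;\mu,\lambda)=k_i(\lambda_j)$. Since $g(0,l)=1/[l+\eta]$, this element equals
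\[
\sum_{j<n}\frac{\hat k_i(\lambda_j)}{[\lambda_{jn}+\eta]}\,\tG_i\,w_j^{n-1}(x)\,e_x,\qquad
\hat k_i(v)=k_i(v)-k_n(v)\frac{k_i(\lambda_n-\eta)}{k_n(\lambda_n-\eta)}.
\]
The function $\hat k_i$ has order $n$ and sum $x-y+|\mu|$. It vanishes at $\lambda_n-\eta$ and at $\mu_k$ ($k\ne i,n$), so its last zero is $\mu_i+x-y_{n-1}$. Moreover $\hat k_i(\mu_i)=1$. Hence, with $K'$ the kernel (\ref{K}) of rank $n-1$,
\[
\hat k_i(\lambda_j)=\frac{[\lambda_{jn}+\eta]}{[\mu_{in}+\eta-\delta_n]}\,K'_{ij}(x-y_{n-1};\mu,\lambda).
\]
Now (\ref{zx}) and $c(p,l)=[l+\eta]g(p,l)$ give (\ref{diag}).
\end{proof}

Formula (\ref{diag}) has the shape of the recursion (\ref{w}), with $\mu$ in place of $\lambda$. The extra factors, collected over all ranks, will give
\begin{equation}\label{E}
E(\mu,\lambda)=\rho(\delta)\prod_{a=1}^n\frac{Q_a(y_a+\delta_a)\,Q_{a-1}(y_a)}{Q_a(y_a)\,Q_{a-1}(y_a+\delta_a)},\qquad
\rho(\delta)=\prod_{a<b}\prod_{s=0}^{m_b-m_a-1}\frac{[\mu_{ab}-\delta_b-s\eta]}{[\mu_{ab}-s\eta]}.
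\end{equation}
By (\ref{per}), $\rho$ is unchanged when $\delta$ or $\mu$ is shifted by an element of $\eta\Z^n$. Let $\Z^n_0$ be the lattice spanned by the $\alpha_a$.

\begin{lemma}\label{key}
For generic parameters, let $\cS[h]$ be one of the following:
\begin{itemize}
\item[(i)] the mean of $\omega^\alpha h(\mu,\lambda+\eta\alpha)$ over $\alpha\in\Z^n_0$;
\item[(ii)] for $\delta\in\eta\Z^n$, the finite sum of the same terms over those $\alpha\in\Z^n_0$ for which $\delta+\eta\alpha$ lies in the cone $-\eta\Z_{\ge0}^n$.
\end{itemize}
Then $\cS[F_I]=\cS[E]\,W_I(\mu)$.
\end{lemma}

\begin{proof}
We use induction on $n$. Of our assumptions on $m$ and on the product of the $\omega_a$, only the ordering and the first condition in (\ref{per}) are needed here, and they pass to rank $n-1$. For $n=1$ we have $F_I=E$ and $W_I=1$.

We first show that the $M_i$ can be replaced by the $\tM_i$ inside $\cS$. Put $\sigma=\sigma_{z_1}\cdots\sigma_{z_L}$ and $Y=G\,\bigl(\tM_{i_1}(z_1)\circ\dots\circ\tM_{i_L}(z_L)\bigr)$. The ordered product of the $M$'s is $Y\sigma(G^{-1})$, and that of the $\tM$'s is $G^{-1}Y$. Expand
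\[
Y=\sum_{A\subset T}h_A(\mu,\lambda)\,\tG^m\Gamma^{L\eps_n+\alpha(A)}e_A,\qquad
G^{-1}=\sum_{C\subset T}h'_C(\mu,\lambda)\,\Gamma^{\alpha(C)}e_C .
\]
For $A\sqcup C=T$ the Bethe equations give
\begin{equation}\label{cyc}
e_A\,\sigma(e_C)=\Bigl(\prod_{x\in C}\beta_x\Bigr)e_Ce_A=\omega^{-\alpha(C)}e_Ce_A .
\end{equation}
By (\ref{per}), $h'_C$ is invariant under the simultaneous shift of $\mu$ and $\lambda$ by $\eta m$. The coefficients of $\tG^m\Gamma^me_T$ in the two products are thus
\begin{gather*}
\sum_{A\sqcup C=T}\omega^{-\alpha(C)}\zeta(C,A)\,h_A(\mu,\lambda)\,h'_C(\mu,\lambda-\eta\alpha(C)),\\
\sum_{A\sqcup C=T}\zeta(C,A)\,h_A(\mu,\lambda+\eta\alpha(C))\,h'_C(\mu,\lambda).
\end{gather*}
In case (i) they have the same image under $\cS$, by translation invariance. In case (ii), note that the term $K_{ij}$ moves $\delta$ to $\delta+\eta(\eps_j-\eps_i)$ and contains the factor $[\delta_j]$ if $i\ne j$. So no $M_i$ leads out of the cone, and neither do $G$, $G^{-1}$ and $Y$. In a nonzero term of the second sum, $h'_C$ leads from $\delta$ to $\delta+\eta\alpha(C)$ and $h_A$ leads back. Either both points lie in the cone or neither does, and the same change of summation variable applies.

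Next we evaluate the coefficient of $e_T$ in the product of the $\tM$'s. The word $I$ has exactly $|T_{n-1}|$ letters different from $n$. By Lemma~\ref{tri}, each of them must contribute a term (\ref{diag}). Let $I'$ be $I$ with the letters $n$ erased, and let primes denote objects of rank $n-1$. The recursion (\ref{w}) gives an expansion
\[
W_I(\mu)=\sum_{\mathbf x}u_{\mathbf x}(\mu)\,W'_{I'}(\mu;\mathbf x),
\]
where $\mathbf x$ runs over the orderings of $T_{n-1}$, used as inhomogeneities. By (\ref{diag}), our coefficient is $E_n\sum_{\mathbf x}u_{\mathbf x}(\mu)F'_{I'}(\mu,\lambda;\mathbf x)$ with the same $u_{\mathbf x}$, where $E_n$ collects the factors $\ell$ and $\psi$. A letter $n$ lowers $\mu_{kn}$ from $l$ to $l-\eta$ and contributes $\psi(l)$. A letter $k$ raises it from $l-\eta$ to $l$ and contributes $1/\psi(l)$. Therefore
\[
E_n=\frac{Q_n(y+\delta_n)\,Q_{n-1}(y)}{Q_n(y)\,Q_{n-1}(y+\delta_n)}\prod_{k<n}\prod_{s=0}^{m_n-m_k-1}\psi(\mu_{kn}-s\eta),
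\]
and $E=E_nE'$. The roots of levels below $n-1$ satisfy the Bethe equations of rank $n-1$. We carry out $\cS$ first at fixed $\delta_n$. The induction hypothesis replaces $F'_{I'}$ by $E'W'_{I'}(\mu;\mathbf x)$, where $E'$ does not depend on the ordering $\mathbf x$. The lemma follows.
\end{proof}

Case (ii) gives tableau sums of the kind known for fused transfer matrices \cite{BR}. We need it only to recover the eigenvalue equation of \cite{HYZ,HSY} in our conventions.

\begin{lemma}\label{eigen}
We have $t(u)|\Phi\rangle=\Lambda(u)|\Phi\rangle$ and $\langle\Phi|t(u)=\Lambda(u)\langle\Phi|$, where, with $u_p=u-(n-p)\eta$,
\[
\Lambda(u)=\frac{Q_n(u)}{Q_n(u-\eta)}\sum_{p=1}^n\omega_p^{-1}\frac{Q_p(u_p-\eta)\,Q_{p-1}(u_p)}{Q_p(u_p)\,Q_{p-1}(u_p-\eta)}.
\]
\end{lemma}

\begin{proof}
Let $t_{IJ}(\mu,\lambda)=\prod_kR^{p_{k-1}i_k}_{j_kp_k}(z_k-u;\lambda^{k-1})$ if $\mu^k=\lambda^k+\eta\eps_{p_k}$ for all $k$, and let it be zero otherwise. Relations (\ref{vf}) and (\ref{per}) give
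\begin{align*}
t(u)|J;\lambda,y\rangle&=\sum_{p,I}t_{IJ}(\lambda+\eta\eps_p,\lambda)\,|I;\lambda+\eta\eps_p,y\rangle,\\
\langle I;\mu,y|t(u)&=\sum_{p,J}t_{IJ}(\mu,\mu-\eta\eps_p)\,\langle J;\mu-\eta\eps_p,y|.
\end{align*}
The first trace is taken in the basis $\phi_p(u-y;\lambda)$. The second is taken with the covectors $\bar\phi_p(u-y;\mu-\eta\eps_p)$. They form a basis for generic $u$, since by (\ref{K}) their pairing with the $\phi_{p'}(u-y-\eta;\mu)$ is diagonal and nondegenerate.

Put $\pi_p(\lambda)=\prod_{k\ne p}[\lambda_{kp}]$. Inspection of (\ref{K}) shows that $K_{ij}(z;\lambda+\eta\eps_p,\lambda)$ vanishes unless $\eps_p+\eps_i=\eps_j+\eps_{p'}$ for some $p'$, and that in this case
\[
r(z)\,K_{ij}(z;\lambda+\eta\eps_p,\lambda)=R^{pi}_{jp'}(z;\lambda)\,\pi_p(\lambda)/\pi_{p'}(\lambda+\eta\eps_j).
\]
The factors $\pi$ cancel around the ring. Lemma~\ref{key}(ii), with $y=u$ and $|\delta|=-\eta$, thus reads
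\begin{equation}\label{faceeig}
\sum_{p,J}\omega_p^{-1}t_{IJ}(\mu,\mu-\eta\eps_p)\,W_J(\mu-\eta\eps_p)=\Lambda(u)W_I(\mu).
\end{equation}
Applying (\ref{revR}) to each face gives $\gamma_I(\mu)t_{IJ}(\mu,\lambda)=\gamma_J(\lambda)t^{\rm rev}_{JI}(-\lambda^L,-\mu^L)$. By (\ref{revW}), equation (\ref{faceeig}) for the reversed chain becomes
\[
\sum_{p,I}\omega_p^{-1}\bar W_I(\lambda+\eta\eps_p)\,t_{IJ}(\lambda+\eta\eps_p,\lambda)=\Lambda(u)\bar W_J(\lambda).
\]
Both claims now follow from the translation invariance of $\E$.
\end{proof}

Case (i) produces the scalar that we are looking for. Regrouping (\ref{E}) with $y_a+\delta_a=y_{a-1}+\eta$, we find
\begin{equation}\label{Ef}
E=\rho(\delta)\,\frac{Q_{n-1}(y)\,Q_1(y_0+\eta)}{Q_n(y)}\prod_{a=1}^{n-1}f_a(y_a),\qquad
f_a(u)=\frac{Q_{a+1}(u+\eta)\,Q_{a-1}(u)}{Q_a(u)\,Q_a(u+\eta)}.
\end{equation}
Away from the horizontal lines through the poles of $f_a$, define
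\begin{equation}
P_a(u)=\E_{j\in\Z}q_a^{\,j}f_a(u+j\eta).
\end{equation}
For rational $\eta$ this is an elliptic counterpart of the polynomial of Fabricius and McCoy \cite{FM}.

\begin{lemma}\label{entire}
$P_a$ extends to an entire function. It has the same multipliers as $f_a$, and $P_a(u+\eta)=q_a^{-1}P_a(u)$.
\end{lemma}

\begin{proof}
The multipliers of $f_a$ are invariant under $u\to u+\eta$ by (\ref{per}), so only the first claim needs proof. The poles of $f_a$ are simple and lie at $x$ and $x-\eta$, $x\in T_a$, modulo periods. By (\ref{bae}), $\Res_{x-\eta}f_a=-q_a\Res_xf_a$, and this persists under translation by periods. In a horizontal strip without poles write $f_a=\sum_kc_k\rme^{\pi\rmi ku}$. The mean retains the terms with $q_a\rme^{\pi\rmi k\eta}=1$. For such $k$ the residues of $\rme^{-\pi\rmi ku}f_a(u)$ at $x$ and $x-\eta$ cancel, so $c_k$ is the same in all strips. The retained series therefore converges on all of $\C$.
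\end{proof}

\subsection{Equal heights}

We next need the mean of $\sum_I\bar W_IW_I$, the quantity studied for $n=2$ in \cite{FW}. The induction in Lemma~\ref{kor} is Korepin's \cite{K}. Lemma~\ref{Z} takes the place of the sum formula for scalar products used in \cite{K,R,HLPRS}.

In this subsection all barred objects are built from independent variables $\bar x$ close to the roots $x$. For $x\in T_a$ put $\xi_x=e_x\bar e_x\Gamma^{\alpha_a}/\theta'$.

\begin{lemma}\label{Z}
There is an invertible element $Z$, a sum of terms $h(\lambda)\Gamma^{\alpha(B)}e_B\bar e_{B'}$ with $\alpha(B)=\alpha(B')$, which has the following properties.
\begin{itemize}
\item[(a)] $\sum_I\bar W_IW_I$ is the coefficient of $e_T\bar e_T$ in $Z\,\Gamma^{-\alpha(T)}\sigma(Z)^{-1}$, where $\sigma=\sigma_{z_1}\cdots\sigma_{z_L}$.
\item[(b)] Near the point where all $\bar x=x$, the only singularities of $Z$ are simple poles on the hyperplanes $\bar x=x$, and $\Res_{\bar x=x}Z=Z\xi_x$.
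\end{itemize}
\end{lemma}

\begin{proof}
Put $S^a(z)=\sum_{i\le a}\bar w^a_i(z)\Gamma_i^{-1}w^a_i(z)$. By Lemma~\ref{exch}, $S^a(z)\circ S^a(z')$ is symmetric, and $S^a(z)_\emptyset=\Gamma_a$. Let $G^a$ be the element given by Lemma~\ref{conj}, and let $Z_a=G^aG^{a-1}\cdots G^2$, with $Z_1=1$. The element $Z_{a-1}$ commutes with $\Gamma_a$ and is fixed by the $\sigma_z$ of rank $a$. Hence
\begin{equation}\label{SZ}
S^a(z)\,\sigma_z(Z_a)=Z_a\Gamma_a .
\end{equation}
For $Z=Z_n$ this yields $S^n(z_1)\circ\dots\circ S^n(z_L)=Z\,\Gamma^{m-\alpha(T)}\sigma(Z)^{-1}$. By (\ref{per}), $\Gamma^m$ commutes with all coefficients, which proves (a).

Let $x\in T_a$. By (\ref{GB}) and admissibility, a singularity at $\bar x=x$ can occur only in $G^{a+1}_B$ with $x\in B$, and there are no other singularities nearby. Place $x$ last in (\ref{GB}). The pole then comes only from $\bar g(\bar x-x,l)$ in the last factor, where the only unbarred symbol of level $a$ that survives is $e_x$. Since $g(0,l)\Res_{p=0}\bar g(p,l)=1/\theta'$, and since the preceding $\sigma$'s fix $e_x\bar e_x$ at $\bar x=x$, we obtain
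\[
\Res_{\bar x=x}G^{a+1}=G^{a+1}S^a(x)\,e_x\bar e_x\,\Gamma_{a+1}^{-1}/\theta'.
\]
At $\bar x=x$, relation (\ref{SZ}) gives $S^a(x)e_x\bar e_xZ_a=S^a(x)\sigma_x(Z_a)e_x\bar e_x=Z_a\Gamma_ae_x\bar e_x$. Thus $\Res Z_{a+1}=Z_{a+1}\xi_x$, and (b) follows.
\end{proof}

Let $A\subset T$. For each $x\in A$ take a function $\chi_x$, holomorphic and nonzero near $x$. Let $\sigma_\chi$ multiply $e_x$ by $\chi_x(x)$ and $\bar e_x$ by $1/\chi_x(\bar x)$. Denote by $\cN_A(\lambda)$ the coefficient of $e_A\bar e_A$ in $Z\,\Gamma^{-\alpha(A)}\sigma_\chi(Z)^{-1}$, and put
\begin{gather*}
\beta^\chi_x=\chi_x(x)\prod_{x'\in A\setminus x}\frac{\zeta(x',x)}{\zeta(x,x')},\\
\cG_A=(\theta')^{-|A|}\prod_{a=1}^{n-1}\ \prod_{\substack{x,x'\in A\cap T_a\\ x\ne x'}}\zeta(x,x')\ \det_{x,x'\in A}\frac{\partial\log\beta^\chi_x}{\partial x'}.
\end{gather*}

\begin{lemma}\label{kor}
$\cN_A$ is holomorphic at the point where all $\bar x=x$. If $\beta^\chi_x=q_a$ for all $a$ and all $x\in A\cap T_a$, then at that point $\E_\nu\cN_A(\lambda+\eta\nu)=\cG_A$ for every regular $\lambda$.
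\end{lemma}

\begin{proof}
Fix $x\in A$ and let $X_x=(\log\chi_x)'(x)$. Since $\xi_x^2=0$, Lemma~\ref{Z}(b) gives $Z=Y\bigl(1+\xi_x/(\bar x-x)\bigr)$ with $Y$ regular at $\bar x=x$. Therefore
\[
Z\,\Gamma^{-\alpha(A)}\sigma_\chi(Z)^{-1}
=Y\,\Gamma^{-\alpha(A)}\Bigl(1+\frac{1-\chi_x(x)/\chi_x(\bar x)}{\bar x-x}\,\xi_x\Bigr)\sigma_\chi(Y)^{-1}.
\]
None of the possible polar hyperplanes is present, so $\cN_A$ is holomorphic. At $\bar x=x$ the fraction equals $X_x$. In the term containing it we may replace $Y$ by $Z$ and move $e_x\bar e_x$ to the right. This gives, on that hyperplane,
\begin{equation}\label{rec}
\cN_A=\frac{X_x}{\theta'}\,\zeta(A\setminus x,x)\,\bar\zeta(A\setminus x,x)\,\cN^{\rm mod}_{A\setminus x}+V_x .
\end{equation}
Here $V_x$ depends on $\chi_x$ only through the value $\chi_x(x)$. The modified functions are $\chi^{\rm mod}_{x'}(v)=\chi_{x'}(v)\zeta(x,v)/\zeta(v,x)$, where $v$ has the level of $x'$. They leave each $\beta^\chi_{x'}$ unchanged.

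Keep the values $\chi_x(x)$ fixed and regard the $X_x$ as free variables. We use induction on $|A|$, starting from $\cN_\emptyset=\cG_\emptyset=1$. The variable $X_x$ enters the Jacobian matrix only in its diagonal entry $(x,x)$, so $\cG_A$ obeys the same recursion (\ref{rec}). By induction, $\E\cN_A-\cG_A$ is independent of all the $X_x$. It suffices to show that both terms vanish when $A\ne\emptyset$ and all $\chi_x$ are constant.

In that case the $\beta^\chi_x$ depend only on differences of roots. The rows of the Jacobian matrix sum to zero, so $\cG_A=0$. Moreover, the variables $\bar x=x+s$, with a common small $s\neq0$, solve the same equations. As in (\ref{cyc}), for $B\sqcup C=B'\sqcup C'=A$ and $\alpha(C)=\alpha(C')$,
\[
e_B\bar e_{B'}\,\sigma_\chi(e_C\bar e_{C'})=\omega^{\alpha(C')-\alpha(C)}\,e_C\bar e_{C'}\,e_B\bar e_{B'}=e_C\bar e_{C'}\,e_B\bar e_{B'} .
\]
Shift $\lambda$ by $\eta\alpha(C)$ in the corresponding term of $\cN_A$. Then $\E\cN_A$ becomes the mean of the coefficient of $\Gamma^{\alpha(A)}e_A\bar e_A$ in $Z^{-1}Z=1$, which is zero. The limit $s\to0$ is uniform on $\lambda+\mathbb{R}^n$ by periodicity, so it commutes with the mean.
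\end{proof}

Take $A=T$, with $\chi_x(v)=\prod_kr(v-z_k)$ on level $n-1$ and $\chi_x=1$ on the other levels. Then $\beta^\chi_x=\beta_x$, and Lemmas~\ref{Z} and~\ref{kor} give
\begin{equation}\label{G}
\E_{\nu\in\Z^n}\sum_I(\bar W_IW_I)(\lambda+\eta\nu)=\cG:=(\theta')^{-|T|}\prod_{a=1}^{n-1}\prod_{\substack{x,x'\in T_a\\ x\ne x'}}\frac{[x-x'+\eta]}{[x-x']}\ \det_{x,x'\in T}\frac{\partial\log\beta_x}{\partial x'}.
\end{equation}

\subsection{Norms of the eigenvectors}

We can now state the main result. Adding a multiple of $\mathbf 1=(1,\dots,1)$ to a height does not change the vectors (\ref{Phi}). Given $y$ and $y'$, we may therefore assume that $\delta=\lambda-\mu$ satisfies $|\delta|=y'-y$.

\begin{theorem}
Let $n\ge2$ and $\eta\in\mathbb{R}\setminus\Z$, let $m$ satisfy (\ref{closed}), and let $T$ be an admissible solution of the Bethe equations (\ref{bae}). For regular $\lambda,\mu$ and $Q_n(y)\ne0$,
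\begin{align}
\langle I;\mu,y|\Phi(\lambda,y')\rangle&=\kappa\,W_I(\mu),\label{overlap}\\
\langle\Phi(\mu,y)|\Phi(\lambda,y')\rangle&=\kappa\,\cG.\label{main}
\end{align}
Here $\cG$ is the Jacobian expression (\ref{G}), and
\begin{equation}\label{kappa}
\kappa=\frac{Q_{n-1}(y)\,Q_1\bigl(y'-(n-1)\eta\bigr)}{n\,Q_n(y)}
\sum_{p=0}^{n-1}\omega_1^{\,p}\,\rho\bigl(\delta-\tfrac{p\eta}{n}\mathbf 1\bigr)\prod_{a=1}^{n-1}P_a\bigl(y_a-\tfrac{(n-a)p\eta}{n}\bigr),
\end{equation}
with $y_a=y+\sum_{b>a}(\delta_b-\eta)$ and $\rho$ as in (\ref{E}). The norm is the case $\delta=0$, $y'=y$.
\end{theorem}

\begin{proof}
Both sides of (\ref{overlap}) are continuous in $\lambda,\mu,y$, the right side by Lemma~\ref{entire}. So we may take these parameters generic. Write $\nu\in\Z^n$ uniquely as $p\eps_1+\alpha+j\mathbf 1$, with $0\le p<n$, $\alpha\in\Z^n_0$ and $j\in\Z$. By (\ref{Phi}) and (\ref{F}),
\[
\langle I;\mu,y|\Phi(\lambda,y')\rangle=\frac1n\sum_{p=0}^{n-1}\omega_1^{\,p}\E_{\alpha\in\Z_0^n}\omega^\alpha F_I\bigl(\mu,\lambda+p\eta(\eps_1-\tfrac1n\mathbf 1)+\eta\alpha\bigr).
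\]
Lemma~\ref{key}(i) replaces $F_I$ by $E\,W_I(\mu)$. For $\alpha=-\sum_aj_a\alpha_a$ we have $\omega^\alpha=\prod_aq_a^{j_a}$. The shift by $\eta\alpha$ sends $y_a$ to $y_a+j_a\eta$ for $1\le a<n$, and it fixes $\rho$ and $y_0=y'-n\eta$. The mean of (\ref{Ef}) thus factorizes into the functions $P_a$. Since $\rho$ and $y_1,\dots,y_{n-1}$ do not involve $\delta_1$, we obtain (\ref{overlap}) with (\ref{kappa}).

Translation invariance gives $|\Phi(\lambda,y')\rangle=\omega^\nu|\Phi(\lambda+\eta\nu,y')\rangle$. Also, $\kappa$ is unchanged when $\lambda$ and $\mu$ are both shifted by $\eta\nu$. Hence
\[
\langle\Phi(\mu,y)|\Phi(\lambda,y')\rangle
=\E_\nu\langle\Psi(\mu+\eta\nu,y)|\Phi(\lambda+\eta\nu,y')\rangle
=\kappa\,\E_\nu\sum_I(\bar W_IW_I)(\mu+\eta\nu),
\]
and (\ref{G}) completes the proof.
\end{proof}

At zero weight the factor $\kappa$ collapses to a single product.

\begin{corollary}
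Let $m_a=L/n$ for all $a$, and let $\Sigma_a$ be the sum of the elements of $T_a$. The norm vanishes unless there are integers $k_1,\dots,k_{n-1}$ such that, for $1\le a<n$ and $1\le b\le n$,
\begin{equation}\label{sumrule}
\Sigma_{a+1}-2\Sigma_a+\Sigma_{a-1}-\frac{\eta L}{n}\in k_a\tau+\Z,\qquad
\omega_b=\exp2\pi\rmi\eta\Bigl(\sum_{a\ge b}k_a-\frac1n\sum_aak_a\Bigr).
\end{equation}
If these sum rules hold, then
\begin{equation}\label{balanced}
\langle\Phi(\lambda,y)|\Phi(\lambda,y)\rangle
=\cG\,\frac{Q_{n-1}(y)\,Q_1\bigl(y-(n-1)\eta\bigr)}{Q_n(y)}
\prod_{a=1}^{n-1}\int_{u_0}^{u_0+1}\rme^{2\pi\rmi k_a(y-(n-a)\eta-u)}f_a(u)\,\rmd u ,
\end{equation}
where the integrals run along any horizontal segment that avoids the poles. In particular, the norm does not depend on $\lambda$.
\end{corollary}

\begin{proof}
Here $\rho=1$ and $f_a$ has period $1$. Under $u\to u+\tau$ it is multiplied by the constant $\exp2\pi\rmi(\Sigma_{a+1}-2\Sigma_a+\Sigma_{a-1}-\eta L/n)$. By Lemma~\ref{entire} and Fourier expansion, $P_a$ vanishes unless the first rule holds and $q_a=\rme^{-2\pi\rmi k_a\eta}$. In that case $P_a(u)=\rme^{2\pi\rmi k_au}\int_{u_0}^{u_0+1}\rme^{-2\pi\rmi k_av}f_a(v)\,\rmd v$. The $p$-th term of (\ref{kappa}) is then the term $p=0$ times the $p$-th power of
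\[
\omega_1\exp\Bigl(-\frac{2\pi\rmi\eta}{n}\sum_a(n-a)k_a\Bigr).
\]
This number is an $n$-th root of unity, because $\prod_b\omega_b=1$. The sum over $p$ vanishes unless the number equals $1$. Together with the values of the $q_a$, this is the second rule, and (\ref{balanced}) follows.
\end{proof}

For the $XYZ$ chain with $N\le L/2$ roots and $\eta(L-2N)\in2\Z$, the theorem reads
\begin{equation}\label{xyz}
\langle\Phi|\Phi\rangle=\cG\,\frac{Q_1(y)Q_1(y-\eta)}{2\,Q_2(y)}
\biggl(P_1(y-\eta)+\omega_1P_1\bigl(y-\tfrac{3\eta}2\bigr)\prod_{s=0}^{L-2N-1}\frac{[\lambda_{12}+\frac\eta2-s\eta]}{[\lambda_{12}-s\eta]}\biggr).
\end{equation}
The ordering $m_1\le\dots\le m_n$ served only to write $\rho$ without inverse factors. If it fails, the same proof applies, but some $P_a$ is an entire function with the multipliers of negative order $m_{a+1}-m_a$. That function is zero, and so is the norm. This covers the remaining values $N>L/2$ allowed in \cite{FW}.

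\section{Concluding Remarks}\label{con}

The norm of an eigenvector of the Belavin chain is the Gaudin Jacobian multiplied by the factor (\ref{kappa}). The products of Bethe vectors at different heights, which were the obstacle in \cite{FW}, never have to be evaluated one by one: their whole effect is this factor. The case treated in \cite{SZZ,Q} is $n=2$, $N=L/2$ with rational $\eta$. Those papers use a different normalization of the Bethe vectors, and we have not converted between the two.

As is usual in this subject, ``norm'' means the bilinear pairing of the left and right eigenvectors. If it is nonzero and the eigenvalue is simple, $|\Phi\rangle\langle\Phi|/\langle\Phi|\Phi\rangle$ is the spectral projector needed for expectation values. Formula (\ref{overlap}) also reduces the scalar product of an eigenvector with any off-shell Bethe covector of the same weight to a scalar product in the height model.

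We have not addressed completeness of the Bethe ansatz. Roots that are not admissible, such as exact strings, require a limiting procedure. For non-real $\eta$ the shifts of the heights cross poles, and the mean in (\ref{Phi}) would have to be replaced by another functional.

\end{document}
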